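\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\hol}{\mathfrak{hol}^\infty}

\title[Optimal extension of smooth CR-maps]{The optimal extension property for smooth CR-maps of real-analytic hypersurfaces in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal domain of holomorphic extension and the optimal Gevrey class for $C^\infty$ CR-maps between real-analytic hypersurfaces in $\C^2$ at a point of infinite type. The maps need not be invertible and may be flat. Let the source have nonminimality order $m\ge2$. On each side of its complex locus, a map either takes values in a complex curve, or extends to the horn $|\im w|<c|\re w|^{m-1/2}$ with Gevrey bounds of order $2m$.

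Both numbers are optimal, already for infinitesimal automorphisms. In particular, the sectorial extension theorem stated by Kossovskiy and Lamel is false in general. We prove that whenever its conclusion holds along the complex locus, it holds for all non-collapsing smooth CR-maps as well. Finally, we show that the extension to horns fails in $\C^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
A CR-map between real-analytic hypersurfaces of finite type in $\C^2$ is the restriction of a holomorphic map \cite{Hu}. This is no longer so at points of infinite type. Ebenfelt found smooth CR-maps with a flat nonzero component (see \cite{E}), and Kossovskiy and Lamel \cite{KL1} found non-analytic smooth CR-diffeomorphisms. It is natural to ask to which domain all smooth CR-maps extend, and how regular they are there.

The main theorem of \cite{KL2} proposes an answer for \emph{infinitesimal automorphisms} of a hypersurface which is Levi-nondegenerate off its complex locus. It states that they are \emph{sectorially extendable}: they extend holomorphically to the product of a disc and a double sector, and have an asymptotic expansion there. Later, Kossovskiy, Lamel and Stolovitch \cite{KLS} showed that each formal equivalence is realized by \emph{some} sectorially extendable diffeomorphism with Gevrey asymptotics. This does not describe a given smooth map, which is not determined by its Taylor series. Analyticity of smooth CR-diffeomorphisms is known for nonminimality order one \cite{E} and for hypersurfaces of Fuchsian type \cite{EKL}.

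In this paper we answer the question for \emph{all} smooth CR-maps in $\C^2$. We assume nothing about the Levi degeneracy set, the target, or the Jacobian. It turns out that sectors are too large in general, and have to be replaced by horns.

\subsection{The extension to horns}
Throughout, $M\subset\C^2$ is a real-analytic Levi-nonflat hypersurface, nonminimal at $0$. In normal coordinates $(z,w=u+iv)$ it is given by
\begin{equation}\label{M}
v=u^m\psi(z,\bar z,u),\qquad \psi(z,0,u)=\psi(0,\bar z,u)=0,\quad \psi(z,\bar z,0)\not\equiv0
\end{equation}
(see \cite{BER}). In view of \cite{E}, we assume $m\ge2$. We put $X=\{w=0\}$ and $M^\pm=M\cap\{\pm u>0\}$, and denote by $\hol(M,p)$ the algebra of germs at $p$ of smooth infinitesimal CR-automorphisms. For $1\le b<m$ consider the \emph{horn}
\[
\HH_b(c)=\{w:\ 0<\re w<c,\ |\im w|<c(\re w)^b\}.
\]
The product of a disc and a horn contains the germ of $M^+$. The case $b=1$ is that of a sector.

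\begin{definition}
A CR-function $f$ is \emph{$(b,\sigma)$-extendable from $M^\pm$} if near $0$ it agrees on $M^\pm$ with a holomorphic function on some domain $\{|z|<r\}\times(\pm\HH_b(c))$ which satisfies there
\begin{equation}\label{gevrey}
|\partial_w^jf|\le C^{j+1}j!^\sigma,\qquad j\ge0 .
\end{equation}
For maps and vector fields the definition applies to each component.
\end{definition}

By Taylor's formula, the Taylor series of $f$ is then the asymptotic expansion of the extension. Thus $(1,\sigma)$-extendability from both sides implies sectorial extendability. A change of normal coordinates sends $w$ to $g(w)+O(w^m)$ with $g$ real, so the definition does not depend on the coordinates.

\begin{theorem}\label{main}
Let $M$ be as in \eqref{M}, let $M'\subset\C^2$ be any real-analytic hypersurface, and let $H:(M,0)\to M'$ be a germ of a $C^\infty$ CR-map. Then for each choice of the sign, at least one of the following holds:
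\begin{itemize}
\item[(a)] $H$ sends the germ of $M^\pm$ into a complex curve contained in $M'$;
\item[(b)] $H$ is $(m-\frac12,\,2m)$-extendable from $M^\pm$.
\end{itemize}
Moreover, every $V\in\hol(M,0)$ is $(m-\frac12,\,2m)$-extendable from both sides.
\end{theorem}

Alternative (a) is unavoidable, since any small smooth CR-function can be composed with a parametrization of the curve.

\begin{corollary}
If $M'$ is of finite type at $H(0)$, or if $H$ has rank three at points of both $M^+$ and $M^-$ arbitrarily close to $0$, then $H$ is of Gevrey class $2m$ on $M$ near $0$.
\end{corollary}

\subsection{The sectorial extension}
Our second result says that infinitesimal automorphisms are the only obstruction to sectorial extension of maps.

\begin{theorem}\label{sector}
Suppose that for every $p\in X$ near $0$, all elements of $\hol(M,p)$ are sectorially extendable at $p$. Then Theorem~\ref{main} holds with $(1,4)$ in place of $(m-\frac12,2m)$.
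\end{theorem}

The conclusion holds, in particular, if $M$ has at most one independent infinitesimal automorphism at a generic point (Remark~\ref{generic}).

\subsection{Optimality}
\begin{theorem}\label{sharp}
For every $m\ge2$ there is a hypersurface \eqref{M}, Levi-nondegenerate off $X$, with a field $V\in\hol(M,0)$, a smooth CR-automorphism $\Psi$ and a smooth CR-map $\Phi$ into the sphere, having the following properties. None of $V,\Psi,\Phi$ has a bounded holomorphic extension to a domain $\{|z|<r\}\times\HH_b(c)$ with $b<m-\frac12$, and none is of a Gevrey class $\sigma<2m$.
\end{theorem}

\begin{remark}
The field $V$ is a counterexample to \cite[Theorem 1]{KL2}. The proof there (Section 3.5 of the arXiv version) uses that an exponential which is flat along $\R_+$ is flat in a sector around $\R_+$. This fails for $\exp(-w^{-1}+iw^{-2})$. The results of \cite{KLS} are not contradicted.
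\end{remark}

One would like to have Theorem~\ref{main} in all dimensions. This is false even for very good targets.

\begin{theorem}\label{higher}
Let $m\ge2$.
\begin{itemize}
\item[(i)] There are a real-analytic hypersurface in $\C^3$ of nonminimality order $m$, and a smooth CR-map of it into $\{\im W=|Z_1|^4+|Z_2|^2\}$, which is locally biholomorphic for $u>0$ but extends holomorphically to no domain $\{|z|<r\}\times\HH_b(c)$ with $b<m$.
\item[(ii)] There are a real-analytic hypersurface in $\C^2$ of nonminimality order $m$, and a smooth CR-map of it into a pseudoconvex real-algebraic hypersurface of finite type in $\C^5$, which belongs to no Gevrey class.
\end{itemize}
\end{theorem}

We do not know whether maps like the one in (i), which have generic full rank and a flat Jacobian, are always Gevrey.

\subsection{Principal method}
Singular differential equations for CR-maps go back to \cite{E,ELZ,KS,KL2}, and summability theory was brought into the subject in \cite{KLS}. We restrict a map to curves transverse to $X$ and derive such an equation from Cartan's connection. The relevant linear systems have rank three and a real structure, and this produces the numbers $m-\frac12$ and $2m$. We pass from generic curves to a full domain by a quantitative version of the propagation theorem of Hanges and Treves \cite{HT}.

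The main difficulty is a flat map into a hypersurface of finite type. Here the Taylor series carries no information, and the coefficients of the equation degenerate to infinite order. We show that the target must then be a finite cover of a weighted homogeneous model (Proposition~\ref{cover}). The proof combines a rescaling, in the spirit of Pinchuk's method \cite{P}, with analytic continuation of infinitesimal automorphisms on the complexification.

\section{Preliminaries}

A smooth function is \emph{flat} at a point if its Taylor series there vanishes. A function of $s>0$ \emph{has at most a pole} if its product with some $s^N$ is smooth up to $s=0$. Sectors have vertex $0$, contain a segment $(0,\epsilon)$, and may be narrowed without mention. Primes refer to the target.

\subsection{Real hypersurfaces and their maps}
On a hypersurface $N=\{v=\phi(z,\bar z,u)\}$ we use the coordinates $z,\bar z,u$ and put
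\[
L=\partial_z+a\partial_u,\quad a=\frac{i\phi_z}{1-i\phi_u},\qquad T=i[L,\bar L]=\ell\,\partial_u .
\]
The Levi-nondegenerate points are those where $\ell\ne0$. There the frame $(T,L,\bar L)$ is dual to $(\theta,dz,d\bar z)$, where $\theta=(du-a\,dz-\bar a\,d\bar z)/\ell$, and $[L,T]=\beta T$ with $\beta=L\ell/\ell-a_u$.

For a CR-map $H=(F,G):N\to N'$ put $\kappa=LF$ and $u'=\re G$. Then $dH(L)=\kappa L'$, and taking the bracket with the conjugate gives
\begin{equation}\label{J}
\ell J=\ell'(H)\,|\kappa|^2,\qquad\text{where}\quad J=\partial_uu'-2\re\bigl(a'(H)\,\partial_uF\bigr).
\end{equation}
We use two known facts about connected real-analytic hypersurfaces of finite type in $\C^2$.
\begin{itemize}
\item[(F1)] A CR-map between two of them extends holomorphically \cite{Hu}. If it is nonconstant, it is finite and $J\ne0$ everywhere \cite{BR}.
\item[(F2)] A holomorphic germ sending one of them into the unit sphere continues holomorphically along every complex-tangential curve in it \cite{S,SV}, and so reaches every point.
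\end{itemize}

\subsection{Cartan's connection}
Let $N$ be Levi-nondegenerate. Let $\mathbf P\cong\C^*\times\C\times\R$ be the stabilizer in $PSU(2,1)$ of the point $[e_0]$ of the sphere $\{\im(\xi_2\bar\xi_0)=|\xi_1|^2\}\subset\C\mathbb P^2$. Cartan's solution of the equivalence problem \cite{C,J} gives an $\mathfrak{su}(2,1)$-valued one-form $\alpha$ and a function $K$ on $N$. Both $K$ and the coefficients of $\alpha$ in the coframe $(\theta,dz,d\bar z)$ are universal polynomials in $\beta,\bar\beta$ and their derivatives along the frame. One has $\alpha e_0\equiv c_1dz\,e_1+c_2\theta\,e_2$ modulo $e_0$, with constants $c_1,c_2\neq0$. Moreover:

\smallskip\noindent
(C1) The form $\omega=h^{-1}\alpha h+h^{-1}dh$ is a coframe on $N\times\mathbf P$, polynomial in the coordinates of $h$, the inverse of the $\C^*$-coordinate, and their conjugates. A CR-diffeomorphism $H$ lifts to a map $(x,h)\mapsto(H(x),h_H(x)h)$ preserving $\omega$. The $\C^*$-coordinate of $h_H$ is $\kappa$. The others are polynomials in $\kappa^{\pm1},\beta,\beta'(H)$, their conjugates and their derivatives along the frame. Also $K=\kappa^3\bar\kappa K'(H)$.

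\smallskip\noindent
(C2) $N$ is spherical if and only if $K\equiv0$. In this case the local CR-diffeomorphisms into the sphere are the maps $[\gamma e_0]$, where $\gamma$ takes values in $SU(2,1)$ and $d\gamma=\gamma\alpha$. The infinitesimal automorphisms correspond to the solutions $v=\gamma^{-1}v_0\gamma$ of $dv=[v,\alpha]$.

\smallskip\noindent
(C3) Where $K\ne0$, choose $\lambda$ with $\lambda^3\bar\lambda=K$; it is unique up to sign. Choose $\mu$ so that $dz+\mu\theta$ annihilates the Reeb field of $|\lambda|^2\theta$; it is a constant linear combination of $\bar\beta$ and $\bar L\log|K|$. CR-diffeomorphisms are exactly the maps preserving, for matching signs, the \emph{canonical coframe}
\[
\omega_c=\bigl(|\lambda|^2\theta,\ \lambda(dz+\mu\theta),\ \bar\lambda(d\bar z+\bar\mu\theta)\bigr).
\]
Its \emph{invariants} are its structure functions and their iterated derivatives along the dual frame. Each is a monomial in $\lambda^{\pm1},\bar\lambda^{\pm1}$ times a rational function of the derivatives of $\phi$, with poles only where $\ell K\bar K=0$. If the invariants have generic rank $3-d$, then the infinitesimal automorphisms at a generic point form an algebra of dimension $d$ \cite{O}. They solve the linear system $\mathcal L_V\omega_c=0$, which expresses all first derivatives of $V$ through $V$. Hence they continue analytically along any path on which $\omega_c$ does, as in \cite{N}.

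\subsection{Differential equations with an irregular singularity}
Consider a system $s^p\dot v=A(s)v$ whose matrix has an asymptotic power series in a sector. By the Hukuhara--Turrittin theorem \cite[Theorem 19.1]{W}, it has a fundamental matrix $U(s)e^{\Lambda(s)}$ in a sector. Here $\Lambda=\operatorname{diag}(q_j)$, the $q_j$ are polynomials in some $s^{-1/N}$ without constant term, and $U=U_0(s)s^C$, where $U_0$ has an asymptotic series in $s^{1/N}$ with nonzero determinant. Thus $U^{\pm1}$ grow at most polynomially.

The \emph{exponents} $q_j$ depend only on the formal system, up to gauge transformations over $\C((s))$. Their degrees in $1/s$ are at most $p-1$, and they are permuted by $s\mapsto e^{2\pi i}s$. We take $\bar q$ and $\re q$ coefficientwise. An exponent is \emph{decaying} if $\re q\to-\infty$ as $s\to0^+$. It is \emph{twisted} if it is decaying and its leading coefficient is imaginary.

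We also use the following consequence of the multisummability theorem \cite{Br,RS}.
\begin{itemize}
\item[(B)] Let $\hat y$ be a formal power series solution of a holomorphic system $s^p\dot y=f(s,y)$. Suppose that the nonzero exponents of the linearization at $\hat y$ have degree at least $l>0$. Then there is a solution in a sector which is asymptotic to $\hat y$ and satisfies \eqref{gevrey} with $\sigma=1+1/l$.
\end{itemize}
(If $\R_+$ is a singular direction, one takes the sum in a nearby direction.)

\section{Two extension lemmas}

\subsection{Smooth solutions of singular equations}
Let $\GG_{b,\sigma}$ be the class of germs of functions of $s>0$ which extend holomorphically to some $\HH_b(c)$ and satisfy \eqref{gevrey} there. It is stable under composition with holomorphic germs, and $\GG_{1,4}\subset\GG_{m-1/2,2m}$. We work with the two pairs
\begin{equation}\label{pairs}
(b,l)=(m-\tfrac12,\tfrac12)\qquad\text{and}\qquad(b,l)=(1,\tfrac13).
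\end{equation}
A function is \emph{$(b,l)$-small} if it is holomorphic and $O(e^{-c|s|^{-l}})$ on some $\HH_b(c)$. Cauchy's estimates on discs of radius $c'|s|^b$ show that it then lies in $\GG_{b,1+b/l}$. For the pairs \eqref{pairs} these classes are $\GG_{m-1/2,2m}$ and $\GG_{1,4}$.

A family of exponents is \emph{admissible} if for one of the pairs \eqref{pairs} each nonzero member $q$ satisfies $l\le\deg q\le b+l-1$, and $\re q$ is either zero or of degree at least $l$. In this case $e^q$ is $(b,l)$-small for each decaying $q$. It is $(1,\frac13)$-small if, in addition, $q$ is not twisted.

\begin{lemma}\label{ode}
Let $\tau=0$, or $\tau=s^ce^{-q}$ with $c\in\R$ and $q$ a real polynomial in $1/s$ tending to $+\infty$. Let $y\in C^\infty[0,\epsilon)$ solve $s^p\dot y=f(s,y,\tau(s))$, where $f$ is holomorphic near $(0,y(0),0)$. If the exponents of the linearization along $y$ are admissible, then $y\in\GG_{m-1/2,2m}$. If, moreover, none of them is twisted, then $y\in\GG_{1,4}$.
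\end{lemma}

\begin{proof}
By (B), the equation with $\tau=0$ has a solution $y_0\in\GG_{1,4}$ with the same Taylor series as $y$. Let $Ue^\Lambda$ be a fundamental matrix of its linearization along $y_0$, and write $y=y_0+Uv$. Then $v$ is flat on $\R_+$. For some $N$, for $s$ in a sector and $|v|\le|s|^N$, the equation reads
\[
\dot v=\dot\Lambda v+R(s,v),\qquad |R(s,0)|\le|s|^{-N}|\tau|,\quad |R_v|\le|s|^{-N}(|v|+|\tau|).
\]
Note that $\tau=O(e^{-c/|s|})$ in a sector. It suffices to prove that $v$ is small.

\smallskip\noindent\textbf{Step 1: the real axis.}
For $0<s\le s_0$ we have
\begin{equation}\label{int}
v_j(s)=c_je^{q_j(s)}+\int_{s_j}^se^{q_j(s)-q_j(t)}R_j(t,v(t))\,dt .
\end{equation}
Here $s_j=s_0$ and $c_j=v_j(s_0)e^{-q_j(s_0)}$ if $q_j$ is decaying, and $s_j=c_j=0$ otherwise. Let $\rho=e^{-c|s|^{-l}}$, with $c$ and $s_0$ small. The exponential in the integral is bounded by $\rho(s)/\rho(t)$ in the first case, where $t\ge s$, and by $1$ in the second, where $t\le s$. In both cases it is at most $(\rho(s)+\eta)/(\rho(t)+\eta)$ for every $\eta>0$. So the finite number $A_\eta=\sup|v|/(\rho+\eta)$ satisfies
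\[
A_\eta\le C+A_\eta\int_0^{s_0}t^{-N}(|v|+|\tau|)\,dt\le C+\tfrac12A_\eta ,
\]
with $C$ independent of $\eta$. Hence $|v|\le2C\rho$.

\smallskip\noindent\textbf{Step 2: the horn.}
Continue $v$ along the vertical segments from $s$ to $s\pm ic's^b$. As long as $|v|\le|s|^N$, we have $|\dot v|\le Cs^{-b-l}|v|+|s|^{-N}|\tau|$. Gronwall's inequality gives $|v|\le C\exp((Cc'-c)s^{-l})$. For small $c'$ this is much less than $|s|^N$. So the continuation exists on the whole segments, and $v$ is $(b,l)$-small.

\smallskip\noindent\textbf{Step 3: the sector.}
Suppose that no exponent is twisted. Take $l=\frac13$ in $\rho$, and decrease $c,s_0$ so that $|v|\le\rho$ on $(0,s_0]$. Then choose $\vartheta>0$ so small that each $q_j$ varies by at most $\frac12$ on the arc $|t|=s_0$, $|\arg t|\le\vartheta$. Consider \eqref{int} for $|s|\le s_0$, $|\arg s|\le\vartheta$, with the following paths.
\begin{itemize}
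\item If $q_j$ is decaying, go from $s_0$ along the arc, and then radially to $s$.
\item If $q_j=0$, or its leading coefficient has positive real part, go radially from $0$.
\item Otherwise the leading coefficient is imaginary, and $\re q_j$ is zero or tends to $+\infty$ on $\R_+$. Go from $0$ along the boundary ray on which $\re q_j(t)\to+\infty$, and then along the circle $|t|=|s|$.
\end{itemize}
Along paths of the last two kinds $\re q_j(t)$ does not increase; how small $s_0$ must be for this does not depend on $\vartheta$. On all paths the exponential in the integral is therefore at most $2\rho(s)/\rho(t)$. Since $|t|^{-N}(\rho+|\tau|/\rho)$ has a small integral along the paths, the right-hand side of \eqref{int} is a contraction of the set of holomorphic $v$ with $|v_j|\le4\rho$. Its fixed point is a flat solution with the same decaying components at $s_0$ as $v$. So it solves the real equation \eqref{int}, and equals $v$ by the same contraction estimate. Thus $v$ is $(1,\frac13)$-small.
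\end{proof}

\subsection{Propagation along the complex locus}
Let $\Gamma_z(s)=(z,s+is^m\psi(z,\bar z,s))$, $s>0$.

\begin{lemma}\label{prop}
Let $1\le b<m$ and $\sigma>1$. Let $f$ be a smooth CR-function on $M\cap\{|z|<4r,\ |u|<u_0\}$, and let $\Delta_0\subset\{|z|<r\}$ be a disc. Suppose that $f$ is real-analytic on $M^+\cap\{z\in\Delta_0\}$, and that $f\circ\Gamma_z\in\GG_{b,\sigma}$ for each $z\in\Delta_0$. Then $f$ is $(b,\sigma)$-extendable from $M^+$.
\end{lemma}

\begin{proof}
\textbf{Step 1: a small disc.}
On $\Gamma_z$ we have $w=s+O(s^m)$, so $f(z,\cdot)$ extends to a function of $w$ of class $\GG_{b,\sigma}$. By Montel's theorem, the set of $z$ for which this holds with given constants is closed. By Baire's theorem we may shrink $\Delta_0$ so that the constants are uniform. The resulting function on $\Delta_0\times\HH_b(c)$ is bounded, holomorphic in $w$, and jointly holomorphic near $M^+$. Hence it is holomorphic.

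\smallskip\noindent\textbf{Step 2: bounded extension.}
Fix a small $s>0$ and write $w=s+c_1s^b\zeta$, with $c_1$ such that the disc $|\zeta|<4$ lies in $\HH_b(c)$. The slices of $M$ become graphs $\gamma_z$ over $|\re\zeta|<4$ with $C^1$ norm $O(s^{m-b})$. Let $\chi(\re\zeta)$ be a cutoff supported in $(-4,4)$ and equal to $1$ on $[-3,3]$, and put
\[
\mathcal C(z,\zeta)=\frac1{2\pi i}\int_{\gamma_z}\frac{\chi f}{\xi-\zeta}\,d\xi .
\]
Since $f$ is CR, $\partial_{\bar z}\mathcal C$ is the same integral with $f\bar L\chi$ in place of $\chi f$. So it is bounded and holomorphic in $|\zeta|<2$. Subtract from $\mathcal C$ the Cauchy--Green transform of $\partial_{\bar z}\mathcal C$ over $|z|<3r$. We get functions $f^+$ and $f^-$, holomorphic above and below $M$ for $|z|<3r$, $|\zeta|<2$, with jump $f$. For $z\in\Delta_0$, moving the contour shows that both extend boundedly to $|\zeta|<2$.

Fix a small $\eta>0$. For small $s$, the Taylor coefficients $c_n(z)$ of $f^+$ at $\zeta=i/2$ are $O((\frac12-\eta)^{-n})$ on $|z|<3r$ and $O(1)$ on $\Delta_0$, uniformly in $s$. By the two-constants theorem they are $O((\frac12-\eta)^{-(1-\vartheta)n})$ on $|z|<2r$, where $\vartheta>0$ depends only on the discs. We choose $\eta$ so that $(\frac12-\eta)^{1-\vartheta}>\frac12+\eta$. Then $f^+$ extends boundedly to $|z|<2r$, $|\zeta|<\eta$. The same holds for $f^-$, and hence for $f$. These extensions glue to a bounded one on $\{|z|<2r\}\times\HH_b(c')$.

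\smallskip\noindent\textbf{Step 3: Gevrey bounds.}
Let $w_0\in\HH_b(c'/2)$ and $I_n=[w_0,w_0+\epsilon n^{1-\sigma}]$. Let $p_n(z,\cdot)$ be the polynomial of degree $n$ interpolating $f(z,\cdot)$ at equidistant nodes of $I_n$. It is holomorphic in $z$. On $I_n$ the difference $f-p_n$ is $O(2^n)$ for $|z|<2r$, and by \eqref{gevrey} it is $O((C\epsilon)^n)$ for $z\in\Delta_0$. For small $\epsilon$, the two-constants theorem makes it $O(2^{-n})$ for $|z|<r$.

Markov's inequality states that $\max_I|p^{(j)}|\le(2n^2/|I|)^j\max_I|p|/j!$ if $\deg p\le n$. We apply it to $p_{n+1}-p_n$ on $I_{n+1}$. Since $p_n\to f$ near $w_0$, we get
\[
|\partial_w^jf(z,w_0)|\le\frac{C^{j+1}}{j!}\sum_nn^{(\sigma+1)j}2^{-n}\le C_1^{j+1}j!^\sigma .\qedhere
\]
\end{proof}

\section{The exponents of a hypersurface}

We prove Theorems~\ref{main} and~\ref{sector} together, for $M^+$; the other side follows by $w\mapsto-w$. For Theorem~\ref{main}, $\GG$ means $\GG_{m-1/2,2m}$ and \emph{small} refers to either pair \eqref{pairs}. For Theorem~\ref{sector}, $\GG$ means $\GG_{1,4}$ and \emph{small} refers to $(1,\frac13)$. By Lemma~\ref{prop}, it is enough to study the curves $\Gamma=\Gamma_z$ for $z$ in some disc.

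\subsection{The transport equation}
A \emph{box} is a set $B=\{z\in\Delta_0,\ 0<u<u_0\}\subset M^+$, with $\Delta_0$ a disc near $0$. We shrink boxes freely. A function on $B$ is \emph{regular} if it is real-analytic up to $u=0$. On a smaller box, a nonzero regular function is a power of $u$ times a unit.

Since $\ell=u^m(2\psi_{z\bar z}+O(u))$, we may assume that $\ell/u^m$ is a unit. Then $\beta$, $K$ and the coefficients of $\alpha$ are regular, and $\partial_z$, $u^m\partial_u$ are regular combinations of $T,L,\bar L$. Let $\g$ be the algebra of infinitesimal automorphisms of $B$.

If $B$ is spherical, put $\mathcal P=B\times\mathbf P$ and $\Omega=\omega$, and identify $\Gamma$ with $\Gamma\times\{1\}$. Otherwise we may assume that $K$ is a power of $u$ times a unit. Put $\mathcal P=B$ and $d=\dim\g$. Let $\Omega$ consist of the differentials of independent invariants $I_1,\dots,I_{3-d}$ and of $d$ components of $\omega_c$, chosen so that $\Omega$ is a coframe on $B$.

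In both cases CR-diffeomorphisms preserve $\Omega$. The \emph{transport equation} is the linear system
\begin{equation}\label{transport}
(\mathcal L_V\Omega)(\dot\Gamma)=0
\end{equation}
for a vector field $V$ along $\Gamma$. Its coefficients are meromorphic at $s=0$. We call its exponents the \emph{exponents of $M$}.

\begin{lemma}\label{exp}
The exponents of $M$ are admissible. Under the hypothesis of Theorem~\ref{sector}, none of them is twisted.
\end{lemma}

\begin{proof}
In the spherical case the solutions of \eqref{transport} form $\g\otimes\C$. By (C2), the exponents are the differences of the exponents $q_1,q_2,q_3$ of the system $\dot r=r\,\alpha(\dot\Gamma)$. This system has a pole of order at most $m$. It preserves a Hermitian form, so $q\mapsto-\bar q$ permutes the $q_j$.

In the non-spherical case each $dI_j(V)$ is constant along solutions. The subsystem $dI_j(V)=0$ has rank $d$, so its solutions form $\g\otimes\C$, and the remaining exponents are zero. Write $\omega_c=D\cdot(\theta,dz,d\bar z)^t$. Since $\mu$ and $d\log\lambda$ are regular in the frame, so is $D^{-1}dD$. Hence $\mathcal L_V\omega_c=0$ is a system with regular coefficients for the derivatives along $T,L,\bar L$ of the components of $V$. On $\Gamma$ it gives a real system of rank three with a pole of order at most $m$. Its exponents $q_1,q_2,q_3$ are permuted by $q\mapsto\bar q$, and they include all nonzero exponents of $M$.

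In both cases $\deg q_j\le m-1$. If all $q_j$ are polynomials in $s^{-1/2}$, we have admissibility for the first pair \eqref{pairs}. Otherwise they form one orbit under $s\mapsto e^{2\pi i}s$:
\[
q_j=\sum_nc_n\varsigma^{jn}s^{-n/3},\qquad\varsigma=e^{2\pi i/3}.
\]
We number them so that $q_3$ is fixed by the above involution. In the non-spherical case the $c_n$ are then real, and $\re\varsigma^{jn}\ne0$. In the spherical case the $c_n$ are imaginary, and the three cube roots of unity have distinct imaginary parts. Either way, all nonzero exponents of $M$ and their real parts have one and the same degree. If it is $\frac13$, we use the second pair \eqref{pairs}. If it is larger, we use the first.

Now let $q$ be a twisted exponent, and let $V\in\g\otimes\C$ be a corresponding column of the fundamental matrix. It is flat along $\Gamma$. It satisfies on $B$ a linear system which is regular in the frame, so all its derivatives tend to zero along $X$. Its real and imaginary parts, extended by zero, thus belong to $\hol(M,p)$ for $p=\Gamma(0)$. If both were sectorially extendable, $V$ would have polynomial growth in a sector along the complexified curve $\Gamma$, by Cauchy's estimates. But $e^q$ grows exponentially on one side of $\R_+$.
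\end{proof}

\begin{remark}\label{generic}
The hypothesis of Theorem~\ref{sector} is used only here. If $\dim\g\le1$, all exponents are real, so that none is twisted.
\end{remark}

We can now treat $V\in\hol(M,0)$. It is real-analytic on $B$, and its lift to $\mathcal P$ solves \eqref{transport} and has at most a pole. Take as unknowns the derivatives of $z,\bar z,u$ along $V$, together with the remaining components multiplied by a high power of $s$. Lemmas~\ref{ode} and~\ref{exp} show that they lie in $\GG$. By Lemma~\ref{prop}, this proves the assertions on infinitesimal automorphisms.

\subsection{The equation for a map}
Let $H=(F,G)$ be as in Theorem~\ref{main}, with $M'$ in normal coordinates at $H(0)=0$. If $M'$ is Levi-flat, then $G$ is a real CR-function. It is constant on $M^+$, and (a) holds.

The set $M^+$ is connected and of finite type, so any two of its points are joined by a piecewise smooth complex-tangential curve. If $M'$ is nonminimal at $0$ and $H(M^+)$ meets its complex locus $X'$, it follows that $H(M^+)\subset X'$, and again (a) holds.

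In the remaining case (F1) applies, and $H$ is real-analytic on $M^+$. We may assume it nonconstant there. By (F1) and \eqref{J}, it is then a local CR-diffeomorphism on $B$.

\begin{proposition}\label{nonflat}
If $J\circ\Gamma$ is not flat at $s=0$, or if $M'$ is nonminimal at $0$, then $H\circ\Gamma\in\GG$.
\end{proposition}

\begin{proof}
If $J\circ\Gamma$ is not flat, then by \eqref{J} neither $\kappa$ nor $\ell'(H)$ is flat along $\Gamma$. In this case we put $\tau=0$.

Suppose that $J\circ\Gamma$ is flat and that $M'$ has nonminimality order $m'\ge1$. Then $H(X)\subset X'$, and $a'=u'^{m'}a_1'$, $\ell'=u'^{m'}\ell_1'$ with analytic $a_1',\ell_1'$. Since $J=\dot u'+O(u')$ and $u'(0)=0$, the function $u'$ is flat along $\Gamma$. It has no zeros for $s>0$, and \eqref{J} gives
\begin{equation}\label{log}
\dot u'/u'^{m'}=2\re\bigl(a_1'(H)\dot F\bigr)+\ell_1'(H)|\kappa|^2/\ell .
\end{equation}
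The right-hand side has at most a pole. Flatness of $u'$ therefore forces $m'=1$, and $u'=\tau y_1$, where $\tau\neq0$ is as in Lemma~\ref{ode} and $y_1$ is smooth with $y_1(0)\ne0$. The left-hand side of \eqref{log} is unbounded, so $\kappa$ and $\ell_1'(H)$ are not flat. In the coordinates $z',\bar z',\log|u'|$, the coefficients of $\theta'$ and the function $\beta'$ are analytic functions of $(z',\bar z',u')$ divided by $\ell_1'$. We use these coordinates, take $y_1$ as the unknown in place of $u'$, and let $\ell_1'$ play the role of $\ell'$.

In both cases let $\tilde H$ be the lift of $H$ to $\mathcal P$. The curve $Y=\tilde H\circ\Gamma$ solves
\begin{equation}\label{eqY}
\Omega'_Y(\dot Y)=\Omega(\dot\Gamma).
\end{equation}
By (C1), the unknowns and the entries of $(d\tilde H)^{\pm1}$ along $\Gamma$ have at most poles. Solve \eqref{eqY} for $\dot Y$. The denominators which occur are powers of $s$, of $\ell'$, of the $\C^*$-coordinate and its conjugate, and in the non-spherical case of the numerators of $K'$, $\bar K'$ and $\det\Omega'$. None is flat along $Y$, because $K=\kappa^3\bar\kappa K'(H)$ and $\tilde H^*\Omega'=\Omega$.

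Write each unknown as its truncated Laurent series plus $s^Ny$, with $N$ large. Then each denominator becomes a power of $s$ times a unit in $(s,y,\tau/s^N)$. The roots $\lambda,\lambda'$ enter only through $\lambda/\lambda'$ and its conjugate. This ratio equals $\kappa$ along $Y$, so it is also an integer power of $s$ times a unit. We obtain an equation as in Lemma~\ref{ode}, with the smooth solution $y$.

The linearization of \eqref{eqY} is $(\mathcal L_{V'}\Omega')(\dot Y)=0$, which is the image of \eqref{transport} under $d\tilde H$. So it has the exponents of $M$. Lemmas~\ref{ode} and~\ref{exp} give $y\in\GG$. Hence $F$, $\bar F$, $u'$, and with them $G$, lie in $\GG$.
\end{proof}

\section{Flat maps into hypersurfaces of finite type}

If $J\circ\Gamma_z$ is not flat for one $z$, the same holds for all nearby $z$. By Proposition~\ref{nonflat}, it remains to treat the following case: $M'$ has finite type at $0$, $H$ is nonconstant on $M^+$, and $J$ is flat at all points of $X$ over $\Delta_0$.

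\begin{lemma}
In this case $H$ is flat at all points of $X$ over $\Delta_0$.
\end{lemma}

\begin{proof}
Suppose that $\kappa$ is not flat at such a point. Then $\ell'(H)$ is flat there by \eqref{J}. Since $L(f\circ H)=\kappa\,(L'f)\circ H$, all iterated derivatives of $\ell'$ along $L',\bar L'$, composed with $H$, are flat too. This contradicts finite type. So $LH$ and $\bar LH$ are flat, and hence so are $TH$ and $\partial_uH$. Finally, $H|_X$ is holomorphic and constant on a disc, so it vanishes.
\end{proof}

\subsection{The structure of the target}
A \emph{model} is a hypersurface $\im W=P(Z,\bar Z)$, where $P=\sum_{0<n<k}p_nZ^n\bar Z^{k-n}$ is real and nonzero. We give $Z,W$ the weights $1,k$. A model has the infinitesimal automorphisms
\[
S=\partial_W,\qquad E=Z\partial_Z+kW\partial_W .
\]

\begin{proposition}\label{cover}
In suitable coordinates there is a holomorphic germ $\Pi=(\pi(Z,W),W)$, with $\pi(0)=0$ and $\pi(Z,0)\not\equiv0$, which sends $M'$ into a model $M_1$. If $B$ is spherical, one can take $M_1=\{\im W=|Z|^2\}$.
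\end{proposition}

\begin{proof}
If $B$ is spherical, then $M'$ is spherical along $H(B)$. By (F2), a local map into the sphere continues to $0$. By (F1) it is finite and transversal, so it has the required form.

Let $B$ be non-spherical. Write $M'$ as $\im W=P(Z,\bar Z)+\dots$, where the dots have weight greater than $k$, and let $M_0$ be the corresponding model. Let $\g'\cong\g$ be the algebra of $M'$ at a point of $H(B)$ close to $0$.

\smallskip\noindent\textbf{Step 1: the algebra of $M_0$ at a generic point has dimension at most $d$.}
Let $B_s=\overline{\Delta_0}\times[0,s]$ and $\delta=\max_{B_s}(|F|+|G|^{1/k})>0$. The map $(F_\delta,G_\delta)=(F/\delta,G/\delta^k)$ sends $B_s$ into a rescaled hypersurface $M'_\delta$. The defining function of $M'_\delta$ is $O(\delta)$-close to that of $M_0$, with all derivatives, on bounded sets.

A function flat at $u=0$ extends by zero to $-1\le u\le0$. So it satisfies the interpolation inequality
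\[
\|\partial^\nu f\|\le C\|f\|^{1-|\nu|/n}\|f\|_{C^n}^{|\nu|/n}
\]
in the maximum norms on $B_s$, with $C$ independent of $s$. As $n$ is arbitrary, each derivative of $F_\delta,G_\delta$ is bounded by $\delta^{-o(1)}$ as $s\to0$. Along a given sequence $s\to0$, call a function \emph{negligible} if it is $O(\delta^\eta)$ on $B_s$ for some $\eta>0$. By the same inequality, the derivatives of the negligible functions below are negligible.

Put $\kappa_\delta=LF_\delta$. We claim that $|\kappa_\delta|^2P_{Z\bar Z}(F_\delta)$ is negligible along no sequence. Indeed, suppose that $A=|\kappa_\delta|^2h(F_\delta,\bar F_\delta)$ is negligible for a polynomial $h$. Then so is
\[
|\kappa_\delta|^4\kappa_\delta h_Z=|\kappa_\delta|^2LA-A\,L|\kappa_\delta|^2 .
\]
Since $h_Z(F_\delta,\bar F_\delta)$ is bounded, $|\kappa_\delta|^2h_Z$ is negligible, and likewise $|\kappa_\delta|^2h_{\bar Z}$. Some derivative of $P_{Z\bar Z}$ is a nonzero constant. So if the claim fails, $\kappa_\delta$ is negligible, and so is $TF_\delta=-i\bar L\kappa_\delta$.

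Thus $\partial_uF_\delta$ is negligible where $u\ge\delta^{\eta'}$, for a small $\eta'>0$. It is negligible where $u\le\delta^{\eta'}$ too, being $O(u^N/\delta)$ for all $N$. Hence $F_\delta$ is negligible. Then $\im G_\delta$ and $LG_\delta=2iL\im G_\delta$ are negligible, and the same argument applies to $G_\delta$. This contradicts the choice of $\delta$, and proves the claim.

So there are points $x_s\in B_s$ at which $|\kappa_\delta|$ and $|P_{Z\bar Z}(F_\delta)|$ are at least $\delta^{o(1)}$. By flatness, $u\ge\delta^{o(1)}$ at $x_s$. On $B$, both $|K|$ and $|dI_1\wedge\dots\wedge dI_{3-d}|$ are bounded below by a power of $u$. By invariance, these two quantities for $M'_\delta$ are at least $\delta^{o(1)}$ at the image of $x_s$, and so is the Levi form. By (C3), replacing $M'_\delta$ with $M_0$ changes them by at most $\delta^{1-o(1)}$. So they are nonzero for $M_0$, and the assertion follows from (C3).

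\smallskip\noindent\textbf{Step 2: continuation of $\g'$.}
Write $M'$ as $\bar W=\Theta(Z,W,\bar Z)$. Its complexification $\mathcal M$ is a polydisc with coordinates $(Z,W,\chi)$, where $\chi$ replaces $\bar Z$. We regard $V\in\g'$ as a holomorphic field $f_1\partial_Z+f_2\partial_W$, acting on the first two variables. We claim that \emph{all $V\in\g'$ are meromorphic near $0$, and all functions $V_1\cdots V_n\Theta$, $V_j\in\g'$, are holomorphic on $\mathcal M$.}

By (C3), the fields $V+\bar V$ continue along all paths in $\mathcal M\setminus\Sigma$, where $\Sigma$ is a complex hypersurface off which $\omega_c'$ is a coframe. The polydisc $\mathcal M$ has two foliations by curves, $(Z,W)=\mathrm{const}$ and $(\chi,\Theta)=\mathrm{const}$. By finite type, no hypersurface is tangent to both. So at a generic point $x\in\Sigma$, one of them is transverse to $\Sigma$.

If the first one is transverse, every branch of $f_1,f_2$ extends holomorphically to $x$, being constant along the leaves. Then so does $V_1\cdots V_n\Theta$. If the second one is transverse, every branch of $\bar f_1,\bar f_2$ extends to $x$. The tangency condition reads
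\[
V\Theta=\bar f_2(\chi,\Theta)-\bar f_1(\chi,\Theta)\,\Theta_\chi .
\]
By induction, $V_1\cdots V_n\Theta$ is a polynomial in the functions $\partial_\chi^j\Theta$ and in derivatives of the coefficients of the $\bar V_j$, taken at $(\chi,\Theta)$. So again it extends to $x$.

Thus $V_1\cdots V_n\Theta$ continues along all paths off an analytic set of codimension two. It is therefore single-valued and holomorphic on $\mathcal M$. Finally, $V\Theta$ and $\partial_\chi V\Theta$ determine $f_1,f_2$ through a linear system whose determinant is the Levi determinant. This proves the claim.

\smallskip\noindent\textbf{Step 3: two special fields.}
A meromorphic germ has a weighted order and a leading part, which is a weighted homogeneous rational function. The leading part of $V\in\g'$ is a limit of rescalings of $V$, so it is an infinitesimal automorphism of $M_0$ at generic points. The leading parts span a space of dimension $d$. By Step 1, this is the whole algebra of $M_0$. So there are $S',E'\in\g'$ with leading parts $S,E$. On the graded piece of weight $\nu$, the operator $\operatorname{ad}E'$ acts as the scalar $\nu$. Hence it is diagonalizable, and we can arrange that $[E',S']=-kS'$.

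\smallskip\noindent\textbf{Step 4: construction of $\Pi$.}
Near a generic point of $M'$ there are holomorphic coordinates $(Z_0,W_0)$ in which $S'=\partial_{W_0}$ and $E'=Z_0\partial_{Z_0}+kW_0\partial_{W_0}$. There $M'$ is given by $\im W_0=P_1(Z_0,\bar Z_0)$, where $P_1$ is a real-analytic germ, homogeneous of degree $k$.

The holomorphic function $S'\Theta$ has leading part $1$, so it is a unit. Put
\[
\Xi=E'\Theta/S'\Theta,\qquad D=E'-\Xi S' .
\]
By Step 2, all $D^n\Xi$ are holomorphic near $0\in\mathcal M$. The field $D$ annihilates $\chi$ and $\Theta$. In the local coordinates $(Z_0,\bar Z_0,\bar W_0)$ on $\mathcal M$ one therefore finds
\begin{equation}\label{Xi}
D=Z_0\partial_{Z_0},\qquad\Xi=k\bar W_0+2i(k-D)P_1 .
\end{equation}
The leading parts of $D$ and $\Xi$ are given by the same formulas for $M_0$. Hence
\[
h=D(D-1)\cdots(D-k+1)\,\Xi
\]
has order greater than $k$. On the other hand, \eqref{Xi} gives $(E'+\bar E')h=kh$. The leading part of $E'+\bar E'$ is the weighted Euler field, so $h$ has order exactly $k$ unless it vanishes. Thus $h=0$.

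It follows that $\Xi=\sum_{n=0}^{k-1}\Xi_n$ with $D\Xi_n=n\Xi_n$. Each $\Xi_n$ is a polynomial in $D$ applied to $\Xi$, so it is holomorphic near $0$. By \eqref{Xi} and homogeneity, $P_1=\sum_{n=0}^kp'_nZ_0^n\bar Z_0^{k-n}$. Replacing $W_0$ by $W_0-2ip_k'Z_0^k$, we remove the terms $n=0,k$. Then
\[
\Xi_0=k\bar W_0,\qquad\Xi_n=2i(k-n)p_n'Z_0^n\bar Z_0^{k-n}\quad(0<n<k).
\]
So $W_0$ extends holomorphically to $0\in\C^2$, with leading part $W$.

The closed form $\varpi=dZ_0/Z_0$ is meromorphic near $0$, since $\varpi(S')=0$ and $\varpi(E')=1$. If $p_n'\ne0$, then $n\varpi+(k-n)\bar\varpi=d\Xi_n/\Xi_n$ on $\mathcal M$. The polar sets of $\varpi$ and $\bar\varpi$ are tangent to the two different foliations, so they have no common component. Hence $n\varpi$ has only simple poles, with positive integer residues. This means that $Z_0^n$ is holomorphic near $0$.

Let $j$ be the greatest common divisor of these $n$. Then $\pi=Z_0^j$ is meromorphic and has a holomorphic power, so it is holomorphic. Its leading part is annihilated by $S$ and has weight $j$, so it is a multiple of $Z^j$. Since $P_1$ is a polynomial in $Z_0^j,\bar Z_0^j$, the map $(\pi,W_0)$ sends $M'$ into a model. It remains to take $W_0$ as the new coordinate $W$.
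\end{proof}

\subsection{Flat maps into a model}
From now on $P$ and $k$ refer to $M_1$. We consider the flat map $\Phi=\Pi\circ H=(Z_0,W_0)$ into $M_1$. It is a local CR-diffeomorphism on $B$.

\begin{proposition}\label{model}
For $z$ in some disc, the restrictions of $Z_0$ and $W_0$ to $\Gamma_z$ are small. On the corresponding horn, $Z_0\ne0$ and $W_0/Z_0\to0$.
\end{proposition}

\begin{proof}
\textbf{The spherical case.}
Write $\Phi=[\gamma e_0]$ as in (C2). The rows $r_0,r_1,r_2$ of $\gamma$ solve $dr=r\alpha$, and their first entries are $\xi,\xi Z_0,\xi W_0$ for some function $\xi$. By the form of $\alpha e_0$, the last two entries of any solution are obtained from the first one by first-order operators with regular coefficients. Hence $|r_1|/|r_0|$ and $|r_2|/|r_0|$ are $O(s^N)$ for all $N$. As $\det\gamma=1$, the row $r_0$ grows faster than any power of $1/s$.

The exponents of $\dot r=r\alpha(\dot\Gamma)$ are permuted by $q\mapsto-\bar q$. So they can be numbered in such a way that $\re q_1=-\re q_3\to+\infty$ and $\re q_2=0$. Let $R_j=e^{q_j}s^{c_j}U_j$ be the corresponding solutions, where $U_j$ has a nonzero asymptotic series in some $s^{1/N}$.

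The row $r_0$ has a nonzero $R_1$-component, while $r_1,r_2$ have none. So $r_1,r_2$ span the same plane as $R_2,R_3$. For the invariant Hermitian form on rows, the only null line in this plane is $\C r_2$. The solution $R_3$ tends to zero, so it is null. Hence $r_2\in\C R_3$, and $r_1$ has a nonzero $R_2$-component.

Solutions along different curves $\Gamma_z$ differ by right multiplication by a regular invertible matrix, because $\alpha(\partial_z)$ is regular. So the coefficients of the series of $U_j$ are real-analytic in $z$. If the first entry of this series vanished for all $z$, so would the other two. We may thus choose a disc of $z$ on which the first entries of $U_1,U_2$ are not flat.

The differences $q_2-q_1$ and $q_3-q_2$ are decaying exponents of $M$. By Lemma~\ref{exp}, their exponentials are small. On the horn we get, with $C\ne0$,
\[
Z_0=e^{q_2-q_1}s^c(C+o(1)),\qquad W_0=O\bigl(|s|^{-N}|e^{q_3-q_1}|\bigr),
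\]
which proves the assertion.

\smallskip\noindent\textbf{The non-spherical case.}
The algebra $\g_1$ of $M_1$ contains $S$ and $E$, so $d=2$ or $d=3$. The hypersurface $\im W=c|Z|^k$ is generically spherical. So the largest $n$ with $p_n\ne0$ satisfies $k/2<n<k$. In particular $k\ge3$, and $Z\ne0$ on $\Phi(B)$. If $d=2$, we put $\varrho=|Z|$.

Let $d=3$. By Steps 2 and 3 above, applied to $M_1$, the algebra $\g_1$ is spanned by $S$, $E$ and a homogeneous rational field $Y$ of some weight $\nu$. Comparing weights, and subtracting a multiple of $E$ if $\nu=0$, we may assume that $[S,Y]=E$ or $[S,Y]=0$.

If $[S,Y]=E$, then $Y=(ZW+cZ^{k+1})\partial_Z+(\frac k2W^2+c'Z^{2k})\partial_W$. The tangency condition gives
\[
\im(c'Z^{2k})=iP\,(ZP_Z-\bar ZP_{\bar Z})+2\re(cZ^{k+1}P_Z).
\]
The coefficient of $Z^{k+n}\bar Z^{k-n}$ yields $c=0$. That of $Z^{2n}\bar Z^{2k-2n}$ then yields $(2n-k)p_n^2=0$, which is impossible.

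So $[S,Y]=0$ and $Y=cZ^{\nu+1}\partial_Z+c'Z^{\nu+k}\partial_W$, where $\im(c'Z^{\nu+k})=2\re(cZ^{\nu+1}P_Z)$. Here $c\ne0$, for otherwise $Y\in\R S$. The coefficient of $Z^{\nu+n}\bar Z^{k-n}$ rules out $\nu\ge0$. Put $j=-\nu$, $\xi=iZ^j/(cj)$ and $x=\re\xi$. Then $S\xi=0$, $E\xi=j\xi$ and $Y\xi=i$. Independent symmetries of a coframe are pointwise independent, so $x\ne0$ on $\Phi(B)$. Changing the sign of $Y$, we assume that $x>0$, and we put $\varrho=x^{1/j}$.

Let $\theta_0=dW-2iP_ZdZ$ be the real contact form on $M_1$ with $\theta_0(S)=1$. For both values of $d$, the objects $d\varrho/\varrho$, $\varrho^kS$ and $\varrho^{-k}\theta_0$ are $\g_1$-invariant. So is $Z/\varrho$ if $d=2$, and $d\xi/x$ if $d=3$.

Let $\mathbb F$ be the algebraically closed field of convergent Puiseux series in $s$. The components of these objects with respect to $\omega_c$, taken along $\Phi\circ\Gamma$, lie in $\mathbb F$. Indeed, if $d=3$ they are constant. If $d=2$ they are algebraic functions of $Z/\bar Z$. The nonconstant invariant $I_1$ is such a function too, and $I_1\circ\Gamma\in\mathbb F$.

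The components of $\omega_c(\dot\Gamma)$ also lie in $\mathbb F$. So $\dot\varrho/\varrho\in\mathbb F$, and $\varrho=s^ce^{-q}\varphi$ with $\varphi\in\mathbb F$ and $q$ real. Since $Z_0$ is flat, $q\to+\infty$. The solution $\Phi^*S$ of \eqref{transport} is $\varrho^{-k}$ times a vector over $\mathbb F$. So $kq$ is an exponent of $M$, and $\deg q\ge\frac13$. Thus $\varrho$ is $(1,\frac13)$-small.

Next, $Z_0/\varrho$ and its conjugate have nonzero asymptotic Puiseux series in a sector. For $d=2$ they lie in $\mathbb F$. For $d=3$ we have $\xi=\int_0^sx\varphi_1\,dt$ with $\varphi_1\in\mathbb F$. Integration by parts gives an asymptotic series for $\xi/x$, and its real part is $1$.

Finally, $\dot W_0=2iP_Z\dot Z_0+\varrho^k\varphi_2$ with $\varphi_2\in\mathbb F$. Integrating along rays from $0$, we get $W_0=O(|s|^{-N}|\varrho|^k)$ in a sector. Since $k\geq3$, the assertion follows.
\end{proof}

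\subsection{Proof of Theorems~\ref{main} and~\ref{sector}}
No branch of the critical curve $\{\pi_Z=0\}$ of $\Pi$ lies in $\{W=0\}$, and along each branch $d\pi=\pi_W\,dW$. So the critical values of $\Pi$ near $0$ satisfy $|Z_0|\le C|W_0|$. By Proposition~\ref{model}, the extension of $\Phi\circ\Gamma$ to a horn avoids them and tends to $0$. The horn is simply connected and $\Pi$ is finite. So the extension lifts through $\Pi$ to a holomorphic extension of $H\circ\Gamma$. Finiteness also gives $|H|\le C|\Phi|^{1/j}$ for some $j$. Hence $H\circ\Gamma$ is small, and lies in $\GG$.

Together with Proposition~\ref{nonflat}, this shows that if (a) fails, then $H\circ\Gamma_z\in\GG$ for all $z$ in some disc. Lemma~\ref{prop} completes the proof. \qed

\section{Examples}

\subsection{Proof of Theorem~\ref{sharp}}
For $\re w>0$ put
\[
h=w^{m/2-3/4}\exp\bigl(-w^{-1/2}+iw^{1-m}\bigr),\qquad Z=zh,\qquad W=\exp\bigl(-2w^{-1/2}\bigr).
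\]
The equation $\im W=|Z|^2$ is equivalent to
\begin{equation}\label{ex}
\sin\bigl(-2\im w^{-1/2}\bigr)=|z|^2|w|^{m-3/2}\exp\bigl(-2\im w^{1-m}\bigr).
\end{equation}
Substitute $w=u+iu^mt$. Then
\[
-2\im w^{-1/2}=u^{m-3/2}tA_1,\qquad\im w^{1-m}=(1-m)tA_2,\qquad|w|^{m-3/2}=u^{m-3/2}A_3,
\]
where the $A_j(u,t)$ are real-analytic near the origin and equal to $1$ when $ut=0$. The function $\sin x/x$ is analytic in $x^2$, and here $x^2=u^{2m-3}t^2A_1^2$. So after division by $u^{m-3/2}$, equation \eqref{ex} becomes real-analytic in $(z,u,t)$ near the origin. It has a unique solution $t=\psi=|z|^2+O(|z|^4)$. This defines a hypersurface \eqref{M}, for both signs of $u$, which is Levi-nondegenerate off $X$.

On $M^+$ the function $\im w^{1-m}$ is bounded. Hence $h$, $W$ and $W/h$ tend to zero along $X$ with all derivatives. So $\Phi=(Z,W)$, extended by zero, is a smooth CR-map into $\{\im W=|Z|^2\}$. It is locally biholomorphic along $M^+$. The target has the infinitesimal automorphism and the automorphism
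\[
(W+2iZ^2)\partial_Z+2iZW\partial_W,\qquad(Z,W)\mapsto\frac{(Z+W,\,W)}{1-2iZ-iW}.
\]
Their pull-backs to $M^+$ are
\[
V=\bigl(W/h+2iz^2h-2iz^2w^{3/2}h'\bigr)\partial_z+2izw^{3/2}h\,\partial_w
\]
and $\Psi=(z^*,w^*)$, where
\[
w^*=\bigl(w^{-1/2}+\tfrac12\log(1-2izh-iW)\bigr)^{-2},\qquad z^*=\frac{zh+W}{(1-2izh-iW)\,h(w^*)} .
\]
Both $V$ and $\Psi-\mathrm{id}$ are flat along $X$. Extending them by zero, we get $V\in\hol(M,0)$ and a smooth CR-automorphism $\Psi$.

Each of $\Phi,V,\Psi$ has a component whose $z$-derivative at $z=0$ is $h_1=Cw^ch\,(1+o(1))$ with $C\ne0$. For $w=\rho e^{i\vartheta}$,
\[
\log|h_1|=-\rho^{-1/2}\cos(\vartheta/2)+\rho^{1-m}\sin((m-1)\vartheta)+O(|\log\rho|).
\]
Take $\vartheta=c'\rho^{b-1}$, with $c'>0$ small and $1\le b<m-\frac12$. The second term is of order $\rho^{b-m}$ and dominates. So $h_1$ is unbounded on $\HH_b(c)$. By Cauchy's estimate, the component itself is unbounded.

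On the real axis, $|h_1(s)|\ge e^{-2s^{-1/2}}$ and $\arg h_1=s^{1-m}+O(1)$. Take the interval $I=[j^{-2},j^{-2}+Cj^{1-2m}]$, with $C$ large and fixed. On $I$ the function $\re h_1$ has $j$ zeros, and its modulus is at least $e^{-2j}$ at some point. By Rolle's theorem,
\[
\max_I|h_1^{(j)}|\ge j!\,|I|^{-j}e^{-2j}\ge c^jj^{2mj}.
\]
This excludes all Gevrey classes $\sigma<2m$. \qed

\subsection{Proof of Theorem~\ref{higher}}
Put $\zeta=w^{1-m}=t-iy$ and $W=e^{-2\zeta}$, so that $\im W=e^{-2t}\sin2y$. As above, an equation $y=y(z,\bar z)$ with a small, real-analytic, non-pluriharmonic right-hand side defines a real-analytic hypersurface of nonminimality order $m$. We define the maps for $u>0$ and extend them by zero. Fix a small $\epsilon>0$.

\smallskip
(i) Consider the hypersurface $\sin2y=2|\epsilon+z_2|^2+2|z_1|^2e^{2y}$ in $\C^3$, and the functions
\[
A_\pm=e^{-\zeta}\bigl(\epsilon+z_2\pm z_1e^{i\zeta}\bigr).
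\]
On the hypersurface, $\im W=|A_+|^2+|A_-|^2$. Near the origin $e^\zeta A_+$ stays close to $\epsilon$ on it. So $(\sqrt{A_+},A_-,W)$ is a smooth CR-map into $\{\im W=|Z_1|^4+|Z_2|^2\}$, locally biholomorphic for $u>0$. For $z_2=0$ and any $z_1\ne0$, the function $A_+$ has simple zeros at points $\zeta=\zeta_0+2\pi n$. They satisfy $\im w=O(|w|^m)$, so for large $n$ they lie in any given horn with $b<m$. Hence $\sqrt{A_+}$ does not extend.

\smallskip
(ii) Let $\|\cdot\|$ denote the distance to $\mathbb Z$. Using continued fractions, choose $\vartheta\in(0,1)$ such that $\|n\vartheta\|\ge e^{-\sqrt n}$ for all large $n$, and $\|n\vartheta\|\le e^{-n^{1/3}}$ for infinitely many $n$. Consider the hypersurface
\[
\sin2y=\epsilon^2(e^{-y}+e^{-\vartheta y})+|z|^2
\]
in $\C^2$. On it $y\ge y_0$, where $y_0$ is the value at $z=0$. Put
\[
Z=e^{-\zeta}\bigl(\epsilon e^{-i\zeta/2},\ \epsilon e^{-i\vartheta\zeta/2},\ z\bigr),\qquad A=2-e^{-i(\zeta+iy_0)}-e^{-i\vartheta(\zeta+iy_0)} .
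\]
Then $\im W=|Z|^2$, and $WA=2W-c_1Z_1^2-c_2Z_2^2$ for some constants $c_1,c_2$. Both exponentials in $A$ have modulus at most $1$. So $\re A\ge c\|n\vartheta\|^2\ge ce^{-2\sqrt n}$, where $n$ is the integer nearest to $t/2\pi$. Hence $U=e^{-\zeta}\sqrt A$ is smooth and flat along $w=0$. The map $(Z,U,W)$ takes values in
\[
\bigl\{\im W=|Z|^2+|U^2-2W+c_1Z_1^2+c_2Z_2^2|^2\bigr\}\subset\C^5 .
\]
This is the preimage of a sphere under a finite holomorphic map. So it is pseudoconvex and of finite type.

On the curve $z=0$ we have $|U|\le2e^{-t}$. At infinitely many points $t=2\pi n$ we have $|A|\le2\pi e^{-n^{1/3}}$ and $|\partial_tA|\ge1$, so that $|\partial_tU|\ge c\,e^{-t}e^{n^{1/3}/2}$. Suppose that $U$ is of Gevrey class $\sigma$. Then $|\partial_t^jU|\le C^{j+1}j!^\sigma$ for large $t$. On $[t,t+n^{-\sigma}]$, the function $U$ therefore differs from its Taylor polynomial of degree $n$ by less than $e^{-t}$. Markov's inequality gives $|\partial_tU|\le6n^{\sigma+2}e^{-t}$, a contradiction. \qed

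\end{document}
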